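\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\IQ}{\mathsf{IQ}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\up}{{\underline p}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Vafa--Intriligator formulas for isotropic Quot schemes of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
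We compute all virtual intersection numbers of tautological classes on the Quot scheme of rank $r$ isotropic subsheaves of a symplectic or orthogonal bundle over a curve. The bundle, rank, genus and degree are arbitrary. This extends Sinha's formulas for $r=2$ and the trivial bundle. In rank three the answer can no longer be written as a sum of powers of cyclotomic numbers. We determine exactly when these numbers are Gromov--Ruan--Witten invariants, find the correction when they are not, and study enumerativity in large degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the variety of $r$-dimensional subspaces of $\C^N$ that are isotropic for a non-degenerate symplectic or symmetric form. Maps from a smooth projective curve $C$ of genus $g$ to $X$ are isotropic subbundles of $\cO^N$. More generally, let $V$ be a rank $N$ bundle on $C$ with a non-degenerate symplectic or symmetric form $\sigma:V\otimes V\to L$, where $L$ is a line bundle. The isotropic Quot scheme $\IQ_d$ parameterizes isotropic subsheaves of $V$ of rank $r$ and degree $-d$.

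On the ordinary Quot scheme, intersection numbers are given by the Vafa--Intriligator formula, a sum over roots of unity \cite{Be,ST,MO}. Sinha \cite{Si} constructed a virtual class on every $\IQ_d$. For $V$ trivial, $N$ even and $r=2$, he found an analogous formula and matched it with Gromov--Ruan--Witten (GRW) invariants. Marian and Sinha \cite{MS} extended the symplectic formula to hypersurfaces in Grassmannians. For isotropic subbundles of maximal rank, Cheong, Choe and Hitching \cite{CCH2,CCH3} obtained counting formulas without virtual classes. Hyperquot schemes were treated by Ontani, Sinha and Xu \cite{OSX}. To our knowledge, no formula was available on $\IQ_d$ in positive genus for $3\le r<\lfloor N/2\rfloor$.

Here we compute the invariants for all $r$ and all $(V,\sigma)$. The localization follows \cite{MO,Si}, and summing it by Lagrange inversion is an idea of \cite{Si,OSX}. This leads to equations known in physics from \cite{GSZ}, and to an equivariant formula of the shape predicted in \cite{NS}. The solutions of these equations collide as the equivariant parameters tend to zero. Our main step is to rewrite each ingredient as a polynomial, after which the limit can be taken.

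\subsection{Virtual Invariants}
Let $\cS$ be the universal subsheaf on $\IQ_d\times C$. In a symplectic basis $1,\delta_1,\dots,\delta_{2g},\omega$ of $H^*(C)$, write
\[c_\alpha(\cS^\vee)=a_\alpha\otimes1+\sum_{k=1}^{2g}b_\alpha^k\otimes\delta_k+f_\alpha\otimes\omega,\qquad a_0=1.\]
Put $\epsilon=0$ if $\sigma$ is symplectic and $\epsilon=1$ if it is symmetric. In the latter case we assume $N\ge3$, so that $\dim X>0$. With $\bar g=g-1$ and $\ell=\deg L$, the virtual dimension is
\[\vd=\kappa\Big(d+\frac{r\ell}2\Big)-\bar g\dim X,\qquad \kappa=N-r+1-2\epsilon>0 .\]

Let $n$ be the largest rank of an isotropic subbundle of $V$, and write $N=2n+\nu$. We assume $1\le r\le n$, since $\IQ_d$ is empty for $r>n$. Set
\[\psi(z)=(2z)^{2\epsilon-1}z^{-\nu},\qquad \mu=(2^ra_r)^\epsilon a_r^{-\nu}.\]
There are four types (Lemma \ref{lem:split}).
\[
\begin{array}{c|c|c|c|c}
\text{type}&\sigma&N&\psi(z)&\mu\\\hline
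\mathsf C&\text{symplectic}&2n&1/(2z)&1\\
\mathsf D&\text{symmetric}&2n&2z&2^ra_r\\
\mathsf B&\text{symmetric}&2n+1&2&2^r\\
\mathsf D'&\text{symmetric}&2n+2&2/z&2^r/a_r
\end{array}
\]
We call $(V,\sigma)$ \emph{standard} if $V$ and $L$ are trivial. Then $n=\lfloor N/2\rfloor$, and type $\mathsf D'$ does not occur.

\subsection{The Vafa--Intriligator formula}
Regard $a_1,\dots,a_r$ as variables, and put
\[A(z)=\sum_{\alpha=0}^ra_\alpha z^{r-\alpha}=\prod_{i=1}^r(z+z_i),\qquad \Psi(z)=(-1)^{r-1}q\,\psi(z).\]
The left side of the next identity is even with at most a simple pole, so it is a polynomial in $z^2$. Division with remainder by $(-1)^rA(z)A(-z)=\prod(z^2-z_i^2)$ defines $B$ and $\rho_1,\dots,\rho_r$:
\begin{equation}\label{eq:div}
z^{2n}-\Psi(z)A(z)-\Psi(-z)A(-z)=(-1)^rA(z)A(-z)B(z^2)+\sum_{\alpha=1}^r\rho_\alpha z^{2\alpha-2}.
\end{equation}
Let $\cB\subset\operatorname{Spec}\C[a_1,\dots,a_r]$ be the scheme $\rho_1=\dots=\rho_r=0$ at $q=1$, and let
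\[J=\frac1\mu\det\Big(\frac{\partial\rho_\alpha}{\partial a_\beta}\Big).\]
This is a polynomial: in type $\mathsf D$ we have $\rho_1=(-1)^{r-1}a_r^2B(0)$, so the first row is divisible by $a_r$.

\begin{theorem}\label{thm:VI}
The scheme $\cB$ is finite of length $2^r\binom nr$. Let $(V,\sigma)$ be standard, let $g\ge1$, and let $Q$ be weighted homogeneous of degree $\vd$. Then, with $q=1$,
\[\int_{[\IQ_d]^{\vir}}Q(a_1,\dots,a_r)=\sum_{\mathbf a\in\cB}\operatorname{length}(\cO_{\cB,\mathbf a})\;Q(\mathbf a)\,J(\mathbf a)^{\bar g}.\]
\end{theorem}

Genus zero is included in Theorem \ref{thm:main} below. Substituting $z=z_i$ in \eqref{eq:div} gives
\begin{equation}\label{eq:E}
E_i:=z_i^{2n}-\Psi(z_i)A(z_i)=\sum_\alpha\rho_\alpha z_i^{2\alpha-2}.
\end{equation}
Here $\psi(z_i)A(z_i)=4^\epsilon z_i^{2\epsilon-\nu}\prod_{j\ne i}(z_i+z_j)$ is a polynomial. Where the $z_i^2$ are distinct, $\cB$ is therefore described by the \emph{Bethe equations} $E_i=0$. The other points of $\cB$ can contribute too.

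\begin{exm}
Let $r=2$ in type $\mathsf C$. The left side of \eqref{eq:div} is $z^N+qa_1$, and $\rho_1=\rho_2=0$ is the presentation of quantum cohomology in \cite{CKMPS}. The points of $\cB$ with $a_1\neq0$ are given by
\[z_2=\zeta z_1,\qquad\zeta^N=1,\quad\zeta\ne\pm1,\qquad z_1^{N-1}=-(1+\zeta).\]
At these points $J=-N(N-1)a_1a_2^{-1}(z_1-z_2)^{-2}$, and their sum is the formula of \cite[Theorem 1.3]{Si} for $d\ge g$. The only other point is the origin, of length $n-1$. It accounts for the exceptional cases $d<g$ of that theorem.
\end{exm}

In higher rank, roots of unity do not suffice.

\begin{prop}\label{prop:quintic}
Let $(V,\sigma)$ be standard symplectic with $N=8$, $r=3$ and $g=1$. For $d\ge1$,
\[\int_{[\IQ_d]^{\vir}}a_1^{6d}=6\sum_y\big((y-1)(2y+1)^3\big)^d,\]
where $y$ runs over the roots of $y^5-y^4-2y^3-6y^2-3y-1$. This sequence is not a finite sum $\sum c_j\lambda_j^d$ with all $\lambda_j$ expressible by radicals, even for large $d$.
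\end{prop}

The symplectic--orthogonal duality that Sinha noticed for $r=2$ does persist.

\begin{cor}\label{cor:dual}
Let $\IQ_d$ and $\widetilde\IQ_d$ be the rank $r$ isotropic Quot schemes of the standard symplectic bundle of rank $2n$ and the standard orthogonal bundle of rank $2n+2$. If $a_r$ divides $Q$, then
\[\int_{[\widetilde\IQ_d]^{\vir}}Q=2^{2d-r\bar g}\int_{[\IQ_d]^{\vir}}a_r^{\bar g}\,Q.\]
\end{cor}

For $r=2$ the constant is $4^{d-\bar g}$. This is the ratio of Theorems 1.3 and 1.6 of \cite{Si}, although Corollary 1.7 there prints $4^{d-2\bar g}$.

\subsection{Arbitrary bundles and the $b$ and $f$ classes}\label{sec:general}
Introduce variables $t_\alpha$ and $s^k_{\alpha\beta}$, for $1\le\alpha,\beta\le r$ and $1\le k\le g$. From now on,
\[\Psi(z)=(-1)^{r-1}q\,e^{T(z)}\psi(z),\qquad T(z)=\sum_{\alpha=1}^rt_\alpha\sum_{j=0}^{\alpha-1}(-z)^ja_{\alpha-1-j}.\]
Thus $T(z_i)=\sum t_\alpha\,\partial a_\alpha/\partial z_i$. The word \emph{polynomial} will allow power series in $t$ and division by a power of $q$. We define $B,\rho_\alpha,E_i,J$ as before, dividing coefficientwise in $t$, and put
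\[J_k=\frac1\mu\det\Big(\frac{\partial\rho_\alpha}{\partial a_\beta}-\sum_\gamma s^k_{\gamma\beta}\frac{\partial\rho_\alpha}{\partial t_\gamma}\Big),\qquad W=\prod_{i\ne j}(z_i-z_j)\prod_{i<j}(z_i+z_j).\]
Like $J$, each $J_k$ is a polynomial. For a polynomial $F$ in the $a_\alpha$, let
\begin{equation}\label{eq:res}
\Res(F)=\frac1{r!}\sum_{e_1,\dots,e_r\ge0}[z_1^{-1}\cdots z_r^{-1}]\;F\,W\prod_{i=1}^r\frac{(\Psi(z_i)A(z_i))^{e_i}}{(z_i^{2n})^{e_i+1}} .
\end{equation}

The topology of $V$ enters through one more polynomial $\tau$. Tensoring $V$ with a line bundle shifts $d$, fixes the $a$ and $b$ classes, and adds a multiple of $a_{\alpha-1}$ to $f_\alpha$. So we may assume $\ell\in\{0,-1\}$.
\begin{itemize}
\item Suppose $\ell=0$, and let $m$ be the degree of some isotropic subbundle of rank $n$. Put $\tau=1$ if $m$ is even or the type is $\mathsf C$ or $\mathsf D'$. Otherwise put
\[\tau=\frac{a_rB(0)}{2qe^{T(0)}}-1\quad(\text{type }\mathsf B),\qquad \tau=\frac{a_{r-1}B(0)}{2qe^{T(0)}}+1\quad(\text{type }\mathsf D).\]
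\item Suppose $\ell=-1$, which excludes type $\mathsf B$. With $\phi(z)=z^n$, form the skew matrix
\begin{equation}\label{eq:G}
G_{ij}=\frac{(z_i-z_j)\phi(z_i)\phi(z_j)-(-1)^n(z_iE_j-z_jE_i)}{z_i+z_j},
\end{equation}
bordered by $G_{i,r+1}=-G_{r+1,i}=\phi(z_i)$ if $r$ is odd. Put
\[\tau=\frac{a_r^{\nu/2}}{(2^ra_r)^\epsilon}\cdot\frac{\Pf(G)}{\prod_{i<j}(z_i-z_j)}.\]
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $(V,\sigma)$ normalized as above, every $g\ge0$ and every polynomial $Q(a_1,\dots,a_r)$,
\begin{equation}\label{eq:main}
\sum_dq^d\int_{[\IQ_d]^{\vir}}Q\,\exp\Big(\sum_\alpha t_\alpha f_\alpha+\sum_{k,\alpha,\beta}s^k_{\alpha\beta}\,b_\alpha^kb_\beta^{k+g}\Big)=\Res\big(\mu\,\tau\,Q\,J_1\cdots J_g\big).
\end{equation}
A monomial in the $a,b,f$ classes integrates to zero unless, for each $k$, the superscripts $k$ and $k+g$ occur equally often. Hence \eqref{eq:main} determines all tautological intersection numbers. Moreover, Theorem \ref{thm:VI} holds for $(V,\sigma)$ once the factor $\tau(\mathbf a)|_{t=0}$ is inserted in the sum.
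\end{theorem}

\subsection{Gromov--Ruan--Witten Invariants}
Let $c_i\in H^*(X)$ be the Chern classes of the dual tautological bundle. Let $\Phi_{g,d}$ be the GRW invariant of $X$ with fixed pointed domain \cite{RT}, summed over curve classes on which $c_1$ has degree $d$. If $\sigma$ is symmetric and $N=2r$, we keep both components of $X$. Put $\hat a_i=c_i$, with two exceptions for $\sigma$ symmetric:
\[\hat a_r=c_r+2q\quad\text{if }N=2r+1,\qquad\hat a_{r-1}=c_{r-1}-2q\quad\text{if }N=2r.\]

\begin{theorem}\label{thm:GW}
For $(V,\sigma)$ standard and all $g\ge0$,
\[\sum_dq^d\int_{[\IQ_d]^{\vir}}a_{i_1}\cdots a_{i_v}=\sum_dq^d\,\Phi_{g,d}(\hat a_{i_1},\dots,\hat a_{i_v}).\]
The uncorrected equality $\int_{[\IQ_d]^{\vir}}a_{i_1}\cdots a_{i_v}=\Phi_{g,d}(c_{i_1},\dots,c_{i_v})$ holds for all $g$, $d$ and insertions if and only if $\sigma$ is symplectic or $N\ge2r+2$.
\end{theorem}

\subsection{Enumerativity}
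Sinha asked whether $\IQ_d$ is irreducible, with enumerative invariants, in large degree. The enumerativity question is raised again in \cite{MS}.

\begin{theorem}\label{thm:enum}
Suppose $\sigma$ is symplectic or $N\ge2r+3$. For $d\gg0$, the scheme $\IQ_d$ is an integral local complete intersection of dimension $\vd$. If $i_1+\dots+i_v=\vd$, then $\int_{[\IQ_d]^{\vir}}a_{i_1}\cdots a_{i_v}$ counts the isotropic subbundles $S$ of degree $-d$ with
\[\dim(S_{o_j}\cap\Gamma_j)\ge i_j\qquad(1\le j\le v).\]
Here the $o_j\in C$ are distinct, and $\Gamma_j\subset V_{o_j}$ is a general subspace of codimension $r+1-i_j$.

For a standard symmetric form with $N\le2r+2$, the scheme $\IQ_d$ is reducible for all $d\gg0$.
\end{theorem}

Irreducibility in the Lagrangian case is due to \cite{CCH1}, and we quote it. For connected structure groups, Holla's preprint \cite{Ho} gives irreducibility and generic smoothness of the locus of subbundles; our argument does not use it.

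\subsection{Plan of the paper}
Section \ref{sec:loc} describes the fixed loci and their normal bundles, and Section \ref{sec:sym} sums their contributions. In Section \ref{sec:limit} we remove the equivariant parameters and prove the formulas. Theorem \ref{thm:enum} is proved in Section \ref{sec:enum}, and Theorem \ref{thm:GW} in Section \ref{sec:GW}.

\section{The torus action}\label{sec:loc}

By \cite[Theorem 1.1]{Si}, $\IQ_d$ has a perfect obstruction theory with
\begin{equation}\label{eq:Tvir}
T^{\vir}=\pi_!\big(\cS^\vee\otimes V-\cS^\vee\otimes\cS-\wedge^2\cS^\vee\otimes L\big).
\end{equation}
Here $\pi$ is the projection to $\IQ_d$, and $\Sym^2$ replaces $\wedge^2$ when $\sigma$ is symmetric. The construction is equivariant for automorphisms of $(V,\sigma)$, and it applies unchanged to families of $(V,\sigma)$ over a smooth base. Tautological integrals are therefore deformation invariant \cite[Proposition 7.2]{BF}.

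\subsection{Split bundles}
Call $V$ \emph{split} if it is an orthogonal sum
\[V=V_0\oplus\bigoplus_{p=1}^n(M_p\oplus M_{-p}),\]
where $M_p$ and $M_{-p}=M_p^\vee\otimes L$ are isotropic line bundles and $V_0$ has no nonzero isotropic subsheaf. Write $m_p=\deg M_p$. The bundle $V_0$ has rank $\nu$ and degree $\nu\ell/2$.

\begin{lem}\label{lem:split}
\begin{enumerate}
\item There is a family over $\mathbb A^1$ with split fibre at $0$ and all other fibres isomorphic to $(V,\sigma)$.
\item We have $\nu=0$ if $\sigma$ is symplectic and $\nu\le2$ in general. If $\nu=2$, then $g\ge1$.
\item After further deformation, we may assume $m_2=\dots=m_n=0$ and $m_1\ge0$, with $m_1\equiv m\bmod2$ if $\ell=0$. In type $\mathsf D$ we may also assume that $(\ell,m_1)$ is $(0,0)$, $(0,1)$ or $(-1,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a full flag in an isotropic subbundle of rank $n$ and degree $m$, and extend it by its orthogonal complements. The Rees construction degenerates $(V,\sigma)$ to the associated graded, which is split by maximality of $n$.

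(2) For a symplectic form every line is isotropic. By Tsen's theorem, every quadratic form of rank at least $3$ over $\C(C)$ is isotropic. If $\nu=2$, the isotropic lines in the fibres of $V_0$ form an \'etale double cover of $C$ with no section, so $g\geq1$.

(3) The bundle $\bigoplus_{p>0}M_p$ deforms to any bundle of the same rank and degree. So only $m=\sum_{p>0}m_p$ matters. Exchanging the names of $M_p$ and $M_{-p}$ replaces $m_p$ by $\ell-m_p$. Applied to $(m,0,\dots,0)$, this replaces $m$ by $\ell-m$. In type $\mathsf D$ we have $n\ge2$. Applied there to $(m-j,j,0,\dots,0)$, it replaces $m$ by $m+\ell-2j$, for any integer $j$. These moves give the claim.
\end{proof}

Until the end of Section \ref{sec:limit}, $V$ is split as in (3).

\subsection{Fixed Loci}
Let $\T=(\C^*)^n$ act on $M_p$ with weight $-w_p$, where $w_{-p}=-w_p$, and trivially on $V_0$ and $L$. A fixed subsheaf is a sum of subsheaves of the summands. It is isotropic exactly when it meets $V_0$ trivially and does not meet both $M_p$ and $M_{-p}$ for any $p$.

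Call $\up=(p_1,\dots,p_r)\in\{\pm1,\dots,\pm n\}^r$ \emph{admissible} if the $|p_i|$ are distinct. Up to order there are $2^r\binom nr$ admissible tuples, and $\sum_\up$ will denote a sum over these. The fixed loci are
\[\mathrm F_{\up,\vec e}=C^{[e_1]}\times\dots\times C^{[e_r]},\qquad \cS=\bigoplus_i\cL_i,\quad\cL_i=M_{p_i}(-\mathcal D_i),\]
where $\mathcal D_i$ is the universal divisor. Put $d_i=e_i-m_{p_i}$, so that $d=\sum d_i$. The fixed part of \eqref{eq:Tvir} is $\sum\pi_!(\cO(\mathcal D_i)-\cO)$, of rank $\sum e_i$. As $\mathrm F_{\up,\vec e}$ is smooth of this dimension, its virtual class is its fundamental class.

Write
\[c_1^\T(\cL_i^\vee)=z_i+\gamma_i+d_i\omega,\qquad z_i=w_{p_i}+x_i,\qquad\gamma_i=\sum_{k=1}^{2g}y_i^k\delta_k .\]
Then $a_\alpha$ restricts to the $\alpha$th elementary symmetric function of the $z_i$. With $\theta_{ij}=\sum_{k=1}^gy_i^ky_j^{k+g}$, we have $\gamma_i\gamma_j=-(\theta_{ij}+\theta_{ji})\omega$. Writing $\partial_i=\partial/\partial z_i$, Taylor's formula gives, for any power series $F$,
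\begin{equation}\label{eq:taylor}
F\big(c_1^\T(\cL_1^\vee),\dots,c_1^\T(\cL_r^\vee)\big)=F(z)+\sum_i\gamma_i\,\partial_iF+\Big(\sum_id_i\,\partial_iF-\sum_{i,j}\theta_{ij}\,\partial_i\partial_jF\Big)\omega .
\end{equation}

\subsection{The Euler class of the virtual normal bundle}
Let
\[P(z)=\prod_{p=1}^n(z^2-w_p^2),\qquad\phi(z)=\prod_{p=1}^n(z+w_p).\]
Replace $z^{2n}$ by $P(z)$ in \eqref{eq:div} and \eqref{eq:E}, and use this $\phi$ in \eqref{eq:G}. This defines equivariant versions of $B,\rho_\alpha,E_i,J,J_k,G$, denoted by the same letters. They reduce to the earlier ones at $w=0$. In type $\mathsf D$ we now have
\begin{equation}\label{eq:rho1}
\rho_1=P(0)-(-1)^ra_r^2B(0),
\end{equation}
so $J$ and $J_k$ are still polynomials. Define
\begin{gather}
U_i=\frac{\Psi(z_i)A(z_i)}{P(z_i)},\qquad \nabla_j^k=\partial_j-\sum_{\alpha,\beta}s^k_{\alpha\beta}(\partial_ja_\beta)\frac{\partial}{\partial t_\alpha},\qquad H^k_{ij}=-\nabla^k_j\log U_i,\notag\\
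\Sigma=\Big(\frac{A(w_1)}{A(-w_1)}\Big)^{m_1}\Big(\frac{a_r^{\nu/2}\prod_i\phi(z_i)}{(2^ra_r)^\epsilon\prod_{i<j}(z_i+z_j)}\Big)^{-\ell}.\label{eq:Sigma}
\end{gather}
Let $\mathsf I$ denote the exponential on the left side of \eqref{eq:main}.

\begin{prop}\label{prop:euler}
On $\mathrm F_{\up,\vec e}$ we have
\[\frac{q^d\,\mathsf I}{e_\T(\mathcal N^{\vir})}=\Sigma\,\Big(\frac{\prod_iP(z_i)}{\mu W}\Big)^{\bar g}\prod_iU_i^{d_i}x_i^{e_i-\bar g}\prod_{k=1}^g\exp\sum_{i,j}\Big(H_{ij}^k-\frac{\delta_{ij}}{x_i}\Big)y_i^ky_j^{k+g}.\]
The negative powers of the $x_i$ cancel, both in the prefactor and in the exponents.
\end{prop}
\begin{proof}
Consider a line bundle $\mathcal K=M\otimes\bigotimes_i(\cL_i^\vee)^{\lambda_i}$, where $M$ comes from $C$ and has weight $c$. Put $\lambda=c+\sum\lambda_iz_i$, $\Theta=\sum\lambda_i\lambda_j\theta_{ij}$ and $\chi=\sum\lambda_id_i+\deg M-\bar g$. Grothendieck--Riemann--Roch and \eqref{eq:taylor} give $\operatorname{ch}(\pi_!\mathcal K)=e^\lambda(\chi-\Theta)$. Hence, if $\mathcal K$ has nonzero weight,
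\begin{equation}\label{eq:line}
e_\T(\pi_!\mathcal K)=\lambda^{\chi}e^{-\Theta/\lambda}.
\end{equation}
In $K$-theory, $V_0$ is a sum of line bundles, so \eqref{eq:Tvir} is a signed sum of such terms. Discard the terms $\pi_!\cO$. Apply \eqref{eq:line} to all the others, including formally the fixed terms $\pi_!\cO(\mathcal D_i)$. We compensate for the latter by the factor $\prod x_i^{e_i-\bar g}e^{-\theta_{ii}/x_i}$.

Now collect the powers of the linear forms $\lambda$. The base of the exponent $d_i$ is
\[U_i^0=(-1)^{r-1}\frac{(2z_i)^{2\epsilon}\prod_{j\ne i}(z_i+z_j)}{z_i^\nu P(z_i)}=q^{-1}e^{-T(z_i)}U_i,\]
where the sign is $\prod_{j\ne i}(z_i-z_j)/(z_j-z_i)$. The base of the exponent $\bar g$ is $\prod P(z_i)/(\mu W)$. The remaining powers give
\[\Big((2^ra_r)^\epsilon a_r^{-\nu/2}\prod_{i<j}(z_i+z_j)\Big)^{\ell}\prod_{1\le|p|\le n}A(-w_p)^{-m_p}=\Sigma.\]
Since $\partial_j\log\lambda^{\lambda_i}=\lambda_i\lambda_j/\lambda$, the exponentials combine to $\exp(-\sum\theta_{ij}\partial_j\log U_i^0)$.

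Finally, \eqref{eq:taylor} gives
\[\sum t_\alpha f_\alpha=\sum_id_iT(z_i)-\sum_{i,j}\theta_{ij}\,\partial_j\big(T(z_i)\big),\qquad b_\alpha^k=\sum_i(\partial_ia_\alpha)y_i^k.\]
So multiplying by $q^d\exp\sum t_\alpha f_\alpha$ changes $U_i^0$ to $U_i$ throughout. As $\partial\log U_i/\partial t_\alpha=\partial_ia_\alpha$, the $b$ classes change $\partial_j$ to $\nabla_j^k$.
\end{proof}

\section{Symmetric powers of curves}\label{sec:sym}

\subsection{Integrating over a fixed locus}
We recall the intersection numbers on $C^{[e]}$ \cite{Ma}; see also \cite[Section 6.1]{Si}. A monomial in $x$ and the odd classes $y^k$ integrates to zero unless the odd classes occur in pairs $y^ky^{k+g}$. If they do, one replaces each pair by $x$ and takes the coefficient of $x^e$.

In particular, give $y_i^k$ degree $1$ and $y_i^{k+g}$ degree $-1$, for one fixed $k$. Only terms of degree zero contribute, and the $\theta_{ij}$ have degree zero. By localization, this proves the vanishing statement in Theorem \ref{thm:main}.

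\begin{lem}\label{lem:det}
Let $F$ and the entries of the matrices $K^1,\dots,K^g$ be power series in $x_1,\dots,x_r$. Then
\[\int_{\mathrm F_{\up,\vec e}}F\prod_k\exp\sum_{i,j}K^k_{ij}y_i^ky_j^{k+g}=[x_1^{e_1}\cdots x_r^{e_r}]\;F\prod_k\det(\delta_{ij}+x_iK_{ij}^k).\]
\end{lem}
\begin{proof}
In the $k$th exponential, only the monomials $\prod_{i\in I}y_i^ky_i^{k+g}$ contribute. By anticommutativity, the coefficient of such a monomial is the principal minor $\det K^k_{I,I}$. Now use $\sum_I\det K^k_{I,I}\prod_{i\in I}x_i=\det(\delta_{ij}+x_iK_{ij}^k)$.
\end{proof}

Combining this with Proposition \ref{prop:euler} gives
\begin{equation}\label{eq:onelocus}
\int_{\mathrm F_{\up,\vec e}}\frac{q^dQ\,\mathsf I}{e_\T(\mathcal N^{\vir})}=[x_1^{-1}\cdots x_r^{-1}]\;Q\,\Sigma\Big(\frac{\prod P(z_i)}{\mu W}\Big)^{\bar g}\prod_k\det H^k\prod_iU_i^{d_i}.
\end{equation}

\subsection{Summing over $\vec e$}
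Let $\up$ be any tuple, admissible or not, and put $z_i=w_{p_i}+x_i$. Then $U_i=qh_i/x_i$, where $h_i$ is a power series in $x$ and $t$ over $\C(w)$, and
\[E_i=P(z_i)(1-U_i)=\frac{P(z_i)}{x_i}(x_i-qh_i).\]
Hence the Bethe equations have a unique solution $z^\up$ in $\C(w)[[q,t]]$ with $z_i\equiv w_{p_i}\bmod q$. If $\up$ is admissible, then $h_i$ is a unit, so $x_i$ becomes $q$ times a unit. In that case we may also evaluate expressions involving $x_i^{-1}$ at $z^\up$.

The multivariate Lagrange formula \cite{Ge} states that, for arbitrary power series $F$ and $h_i$,
\[\sum_{\vec e\ge0}[x^{\vec e}]\;F\prod_i(qh_i)^{e_i}=\frac{F}{\det(\delta_{ij}-q\,\partial_jh_i)}\bigg|_{x=qh(x)}.\]
Replacing $F$ by $F\prod x_i/P(z_i)$, we obtain
\begin{equation}\label{eq:LG}
\sum_{\vec e\ge0}[x_1^{-1}\cdots x_r^{-1}]\;F\prod_i\frac{U_i^{e_i}}{P(z_i)}=\frac{F}{\det(\partial_jE_i)}(z^\up).
\end{equation}

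\begin{lem}\label{lem:jac}
Modulo the ideal $(\rho)=(\rho_1,\dots,\rho_r)$ we have
\[\det(\nabla_j^kE_i)\equiv\mu WJ_k,\qquad\det(\partial_jE_i)\equiv\mu WJ.\]
If $\up$ is admissible, every $\rho_\alpha$ vanishes at $z^\up$.
\end{lem}
\begin{proof}
Differentiating \eqref{eq:E} gives
\[\nabla_j^kE_i\equiv\sum_{\alpha,\beta}z_i^{2\alpha-2}\Big(\frac{\partial\rho_\alpha}{\partial a_\beta}-\sum_\gamma s^k_{\gamma\beta}\frac{\partial\rho_\alpha}{\partial t_\gamma}\Big)\partial_ja_\beta.\]
The two outer matrices have determinants $\prod_{i<j}(z_j^2-z_i^2)$ and $\prod_{i<j}(z_i-z_j)$, whose product is $W$. This proves the first congruence, and $s=0$ gives the second. For admissible $\up$ the matrix $(z_i^{2\alpha-2})$ is invertible at $z^\up$, so \eqref{eq:E} forces $\rho_\alpha=0$.
\end{proof}

\begin{prop}\label{prop:equiv}
The $\T$-equivariant version of the left side of \eqref{eq:main} equals
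\[\sum_\up\frac{Q\,\Sigma\,J_1\cdots J_g}{J}(z^\up).\]
\end{prop}
\begin{proof}
By virtual localization \cite{GP}, we must sum \eqref{eq:onelocus} over $\up$ and $\vec e$. Apply \eqref{eq:LG} with
\[F=Q\,\mu W\cdot\Big(\Sigma\prod_iU_i^{-m_{p_i}}\Big)\cdot\prod_{k=1}^g\frac{\det\big(P(z_i)H^k_{ij}\big)}{\mu W}.\]
Up to a power of $q$, each factor is a power series in $x$. Indeed, $\mu W$ is a unit, $\Sigma$ is a unit times $\prod x_i^{-m_{p_i}}$, and $P(z_i)$ cancels the pole of $H_{ij}^k$. At $z^\up$ we have $U_i=1$, and hence $P(z_i)H^k_{ij}=\nabla^k_jE_i$. Lemma \ref{lem:jac} finishes the proof.
\end{proof}

\section{Intersection of tautological classes}\label{sec:limit}

\subsection{Residues}
Define $\Res_w$ by \eqref{eq:res}, with $P(z_i)$ in place of $z_i^{2n}$ and $1/P(z_i)$ expanded in powers of $z_i^{-1}$. If $F$ is a polynomial in $a$ and $w$, the coefficients of $\Res_w(F)$ are polynomial in $w$. At $w=0$ we recover $\Res(F|_{w=0})$.

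\begin{lem}\label{lem:res}
For every polynomial $F$ in $a$ and $w$,
\[\Res_w(F)=\sum_\up\frac{F}{\mu J}(z^\up).\]
In particular, $\Res_w$ and $\Res$ vanish on their respective ideals $(\rho)$.
\end{lem}
\begin{proof}
The coefficient of $z^{-1}$ in the expansion of a rational function at infinity is the sum of its finite residues. Apply this in each variable, and then use \eqref{eq:LG}. We find that $r!\Res_w(F)$ is the sum of $FW/\det(\partial_jE_i)$ over the solutions $z^\up$, for all $(2n)^r$ ordered tuples $\up$.

If $p_i=p_j$ with $i\ne j$, then symmetry and uniqueness give $z_i=z_j$ at $z^\up$. Suppose $p_i=-p_j$. The polynomial $E_i-E_j$ is divisible by $z_i+z_j$, and at $z^\up$ the quotient is congruent to $P'(w_{p_i})\ne0$ modulo $q$. Thus $z_i=-z_j$. In both cases $W=0$.

Only admissible tuples remain, each in $r!$ orders, and Lemma \ref{lem:jac} applies.
\end{proof}

\subsection{The dependence on $V$}

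\begin{lem}\label{lem:twist}
The expression $\tau$ is a polynomial. Put $\eta=a_r$ in type $\mathsf D$ and $\eta=1$ otherwise. There is a polynomial $\Omega$ in $a$ and $w$ that equals $\eta\Sigma$ at every admissible $z^\up$ and satisfies $\Omega|_{w=0}\equiv\eta\tau\bmod(\rho)$.
\end{lem}
\begin{proof}
We treat the two factors of \eqref{eq:Sigma} separately. In type $\mathsf D$ at most one of them occurs, with exponent one, by Lemma \ref{lem:split}. So the factor $\eta$ is needed only once.

\emph{The first factor.} Put $z=w_1$ in the equivariant form of \eqref{eq:div}. At $z^\up$ both $P(w_1)$ and the $\rho_\alpha$ vanish, so
\begin{equation}\label{eq:ratio}
\frac{A(w_1)}{A(-w_1)}=-\frac{\Psi(-w_1)}{\Psi(w_1)}+\frac{A(w_1)B(w_1^2)}{qe^{T(w_1)}\psi(w_1)}.
\end{equation}
In types $\mathsf C$ and $\mathsf D'$ the right side is a polynomial with value $1$ at $w=0$.

In type $\mathsf B$ it is a polynomial with value $a_rB(0)/(2qe^{T(0)})-1$ at $w=0$. The square of this value is $1$ modulo $\rho_1=(-1)^r(4qe^{T(0)}a_r-a_r^2B(0))$. So only the parity of $m_1$ matters.

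In type $\mathsf D$ we have $\psi(w_1)=2w_1$, and \eqref{eq:rho1} gives, at $z^\up$,
\[a_r\frac{A(w_1)B(w_1^2)}{w_1}=a_r\frac{A(w_1)B(w_1^2)-a_rB(0)}{w_1}+(-1)^r\frac{P(0)}{w_1}.\]
The right side is a polynomial with value $a_ra_{r-1}B(0)$ at $w=0$. Hence $a_r$ times \eqref{eq:ratio} is represented by a polynomial with the required value.

\emph{The second factor.} Since $\phi(z)\phi(-z)=(-1)^nP(z)$, the numerator of \eqref{eq:G} vanishes for $z_j=-z_i$. So the entries of $G$ are polynomials in $z_1,\dots,z_r$. Permuting these variables permutes rows and columns simultaneously. Thus $\Pf(G)$ is alternating, and $\Pf(G)/\prod_{i<j}(z_i-z_j)$ is a polynomial in $a$ and $w$.

At $z^\up$ we have $G_{ij}=\phi(z_i)\phi(z_j)\frac{z_i-z_j}{z_i+z_j}$ for $i,j\le r$. Schur's identity $\Pf\big(\frac{z_i-z_j}{z_i+z_j}\big)=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}$, with $z_{r+1}=0$ if $r$ is odd, then gives
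\[\frac{\Pf(G)}{\prod_{i<j}(z_i-z_j)}=\frac{\prod_i\phi(z_i)}{\prod_{i<j}(z_i+z_j)}.\]
As $\eta\,a_r^{\nu/2}(2^ra_r)^{-\epsilon}$ is a constant when $\ell=-1$, this handles the second factor. Finally, in type $\mathsf D$ at $w=0$, the $i$th row of $G$ is divisible by $z_i$. So $a_r$ divides the quotient above, and $\tau$ is a polynomial.
\end{proof}

\subsection{Traces}
Take $t=0$, and set $\deg a_\alpha=\alpha$, $\deg w_p=1$ and $\deg q=\kappa$. Then $\rho_\alpha$ is homogeneous of degree $2(n-\alpha+1)$.

\begin{lem}\label{lem:trace}
The algebra $R_w=\C[w,q,a]/(\rho)$ is free of rank $2^r\binom nr$ over $\C[w,q]$, and $\Tr_{R_w}(F)=\Res_w(\mu JF)$.
\end{lem}
\begin{proof}
At $w=q=0$, the equations $\rho=0$ say that $\prod(z^2-z_i^2)$ divides $z^{2n}$, which forces $a=0$. So $(\rho,w,q)$ is a homogeneous regular sequence. Hence $R_w$ is free, of rank $\prod_\alpha\deg\rho_\alpha/\deg a_\alpha=2^r\binom nr$.

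The admissible $z^\up$ give this many distinct points of $\operatorname{Spec}R_w$ over the field $\C(w)((q))$. Therefore $\Tr(F)=\sum_\up F(z^\up)$, and Lemma \ref{lem:res} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:VI}]
The product $(\mu/\eta)J_1\cdots J_g$ is a polynomial. In type $\mathsf D'$ this uses $g\ge1$. By Proposition \ref{prop:equiv} and Lemmas \ref{lem:res} and \ref{lem:twist}, the equivariant series equals
\[\Res_w\big((\mu/\eta)\,\Omega\,Q\,J_1\cdots J_g\big).\]
Setting $w=0$ gives \eqref{eq:main}.

Now let $g\ge1$ and $s=t=0$. By Lemma \ref{lem:trace}, the right side of \eqref{eq:main} is the trace of $\tau QJ^{\bar g}$ on $R=R_w/(w)$. If $Q$ has degree $\vd$, the left side has a single term, since $\kappa>0$. At $q=1$ the algebra $R$ becomes $\cO(\cB)$. The trace of a function on $\cO(\cB)$ is the sum of its values weighted by the local lengths.
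\end{proof}

\subsection{Two consequences}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Mark the orthogonal data with a tilde and set $w_{n+1}=0$. In the symplectic data, replace $q$ by $4q$. Then $\widetilde P=z^2P$ and $\widetilde\Psi=z^2\Psi$, so $\widetilde E_i=z_i^2E_i$ and $\widetilde\Res_w(a_r^2F)=\Res_w(F)$.

At an admissible symplectic solution, \eqref{eq:E} shows that $\tilde\rho=0$. Lemma \ref{lem:jac} then gives $2^ra_r\widetilde J=a_r^2J$, and $a_r\ne0$ there. By Lemma \ref{lem:res},
\[\widetilde\Res_w(2^ra_rQ\widetilde J^g)=\Res_w\big(2^r(Q/a_r)\widetilde J^g\big)=2^{-r\bar g}\Res_w(a_r^{\bar g}QJ^g).\]
Set $w=0$ and take the coefficient of $q^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quintic}]
Write $u=z^2$ and $B=u+b$. The scheme $\cB$ is given by
\[u^4-u-a_2=\big(u(u+a_2)^2-(a_1u+a_3)^2\big)(u+b).\]
With $y=a_3^2$, these equations read
\[b^3=y-1,\qquad a_2=by,\qquad a_1^2=b(2y+1),\qquad2a_1a_3=b^2(y^2-1).\]
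For $b=0$ we get the two points $(0,0,\pm1)$. For $b\ne0$, squaring the last equation gives $4y(2y+1)=(y-1)(y^2-1)^2$, which is the stated quintic. Each root yields six points, at which $a_1^6=(y-1)(2y+1)^3$.

The quintic has the irreducible factorizations
\[(y-1)(y^4+y^2+y+1)\bmod3,\qquad(y^2+2y-1)(y^3+2y^2+1)\bmod5.\]
So it is irreducible over $\mathbb Q$, with Galois group $S_5$. We have found $32=2^3\binom43$ distinct points, so $\cB$ is reduced and Theorem \ref{thm:VI} gives the formula.

Each number $(y-1)(2y+1)^3$ is irrational, so it generates the quintic field $\mathbb Q(y)$ and is not expressible by radicals. The last claim follows from the linear independence of distinct exponential sequences.
\end{proof}

\section{Enumerativity}\label{sec:enum}

Let $\IQ_e^\circ\subset\IQ_e$ be the open locus of subbundles. Its tangent and obstruction spaces at $S$ are $H^0(T_S)$ and $H^1(T_S)$. Here $T_S$ is the pullback of the vertical tangent bundle of the isotropic Grassmann bundle. It is a quotient of the bundle $\mathfrak g\subset\mathcal End(V)$ of infinitesimal isometries, so $h^1(T_S)\le h^1(\mathfrak g)$.

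The subsheaves of colength $c$ in their saturation form a stratum of $\IQ_e$ of dimension $\dim\IQ_{e-c}^\circ+rc$. Since $\IQ_e$ is empty for $e\ll0$, we obtain
\begin{equation}\label{eq:crude}
\dim\IQ_e^\circ\le\kappa e+O(1),\qquad\text{and}\qquad\dim\IQ_e\le\kappa e+O(1)\ \text{ if }\kappa\ge r.
\end{equation}
The constants are uniform over bounded families of $(V,\sigma)$.

\subsection{A criterion}
The following argument is Bertram's \cite{Be}.

\begin{lem}\label{lem:bertram}
Suppose that $\IQ_d^\circ$ is generically smooth of pure dimension $\vd$, and that $\dim\IQ_{d-c}^\circ+rc<\vd$ for all $c\ge1$. Then $\IQ_d$ is a reduced local complete intersection of pure dimension $\vd$, and the count in Theorem \ref{thm:enum} is valid.
\end{lem}
\begin{proof}
By obstruction theory, $\IQ_d$ is locally cut out by $h$ equations in a smooth scheme of dimension $\vd+h$. The hypotheses make it a generically smooth local complete intersection of dimension $\vd$. So it is reduced, and $[\IQ_d]^{\vir}=[\IQ_d]$.

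The class $a_{i_j}$ is the degeneracy class of the locus $Y_j$ where $\cS_{o_j}\to V_{o_j}/\Gamma_j$ is not surjective. Apply Kleiman's theorem to the evaluation maps to the ordinary Grassmannians of the $V_{o_j}$. It shows that the $Y_j$ meet transversally on $\IQ_d^\circ$, in finitely many smooth points.

Suppose $S\in\bigcap Y_j$ has colength $c\ge1$ in its saturation. The saturation satisfies all but at most $c$ of the conditions. Those it satisfies have total codimension at least $\vd-rc>\dim\IQ^\circ_{d-c}$, contradicting Kleiman's theorem.
\end{proof}

\subsection{Large degree}

\begin{lem}\label{lem:obs}
If $\sigma$ is symplectic or $N\ge2r+3$, the locus in $\IQ_e^\circ$ where $H^1(T_S)\ne0$ has dimension at most $(\kappa-1)e+O(1)$.
\end{lem}
\begin{proof}
The trace form identifies $T_S^\vee$ with the elements of $\mathfrak g$ that send $V$ to $S^\perp$, $S^\perp$ to $S$, and $S$ to $0$. If $H^1(T_S)\ne0$, Serre duality gives a nonzero map $\vartheta:V\to V\otimes K_C$ of this kind. Let $j\in\{1,2\}$ be maximal with $\vartheta^j\ne0$. The image of $\vartheta^j:V\otimes K_C^{-j}\to V$ lies in $S^\perp$. It is isotropic because $\vartheta^{2j}=0$.

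Fix a line bundle $M$ such that $V\otimes K_C^{-j}\otimes M^\vee$ is globally generated for $j=1,2$. Then the image of $\vartheta^j$ contains a copy of $M$. Its saturation is an isotropic line subbundle $\Lambda$ with $S\subset\Lambda^\perp$ and $\deg\Lambda\ge\deg M$. Such $\Lambda$ form a bounded family, so we may fix $\Lambda$. Put $V'=\Lambda^\perp/\Lambda$.

If $\Lambda\subset S$, then $S$ is determined by the isotropic subbundle $S/\Lambda\subset V'$ of rank $r-1$. For this problem $\kappa$ becomes $\kappa-1$, and \eqref{eq:crude} gives the bound.

Otherwise $S$ embeds in $V'$ as an isotropic subsheaf of rank $r$, so $N\ge2r+2$. Now $\kappa$ becomes $\kappa-2$, which is at least $r$ under either hypothesis. By \eqref{eq:crude}, the image of $S$ varies in dimension at most $(\kappa-2)e+O(1)$. Its lifts to $\Lambda^\perp$ form a torsor under $H^0(S^\vee\otimes\Lambda)$. This space has dimension at most $e+O(1)$, because $h^1(S^\vee\otimes\Lambda)\le h^1(V^\vee\otimes\Lambda)$.
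\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enum}]
Every component of $\IQ_e^\circ$ has at least the expected dimension. By Lemma \ref{lem:obs}, $\IQ_e^\circ$ is therefore generically smooth of that dimension for all $e\ge e_0$. The stratum of $\IQ_d$ of colength $c$ has dimension at most $\vd-(\kappa-r)c$ if $d-c\ge e_0$, and at most $rd+O(1)$ otherwise. As $\kappa>r$, Lemma \ref{lem:bertram} applies for $d\gg0$.

We turn to irreducibility. The Lagrangian case is the main theorem of \cite{CCH1}. In the other cases, $\kappa-r\ge2$ and $n>r$. For $d\gg0$, both the boundary and the obstructed locus have codimension at least two. So $\IQ_d$ is normal, and it suffices to show that it is connected.

Consider the relative isotropic Quot scheme of the family in Lemma \ref{lem:split}(1). For $d\gg0$ its fibres are reduced of the expected dimension, so it is a flat local complete intersection over $\mathbb A^1$. By semicontinuity of $h^0(\cO)$, we may assume that $V$ is split.

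Each connected component then contains a $\T$-fixed point. The fixed loci with a given $\up$ lie in the connected Quot scheme of full rank subsheaves of $\bigoplus M_{p_i}$. Suppose two admissible tuples differ by replacing one entry $p$ with $p'\ne\pm p$. A line bundle of very negative degree embeds in both $M_p$ and $M_{p'}$. The resulting pencil of embeddings in $M_p\oplus M_{p'}$, added to the other $r-1$ summands, joins the two Quot schemes inside $\IQ_d$. Since $n>r$, such moves link any two admissible tuples. Thus $\IQ_d$ is connected.

Finally, let $\sigma$ be standard symmetric and $d\gg0$.
\begin{itemize}
\item If $N=2r$, the two components of $X$ disconnect $\IQ_d$.
\item If $N=2r+2$, then $X$ contains lines of degree one in two different homology classes. Their degree $d$ covers lie in different components of $\IQ_d^\circ$.
\item If $N=2r+1$, then $\kappa=r$. Each $T_S$ is globally generated, so $h^0(T_S)\le\deg T_S+\dim X$, and hence $\dim\IQ_d\le rd+\dim X$. The subsheaves of constant isotropic subbundles form a proper closed subset of exactly this dimension.
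\end{itemize}
In each case $\IQ_d$ is reducible.
\end{proof}

\section{Gromov--Ruan--Witten Invariants}\label{sec:GW}

In this section $(V,\sigma)$ is standard and $w=s=t=0$. Recall that $R=\C[q,a]/(\rho)$, and write $\langle F\rangle=\Res(\mu F)$. By Theorem \ref{thm:main} and Lemma \ref{lem:trace},
\begin{equation}\label{eq:quotside}
\sum_dq^d\int_{[\IQ_d]^{\vir}}Q=\langle QJ^g\rangle,\qquad\langle FJ\rangle=\Tr_R(F).
\end{equation}

\subsection{Quantum Cohomology}
Let $QH=H^*(X)\otimes\C[q]$ be the small quantum cohomology, where $q$ records the degree of $c_1$. The anticanonical class of $X$ is $\kappa c_1$, so $\deg q=\kappa$. The quantum Euler class $\mathsf E\in QH$ is characterized by $\int_X\alpha*\mathsf E=\Tr_{QH}(\alpha)$. The composition law \cite{RT} gives
\begin{equation}\label{eq:gwside}
\sum_dq^d\,\Phi_{g,d}(\alpha_1,\dots,\alpha_v)=\int_X\alpha_1*\dots*\alpha_v*\mathsf E^{*g}.
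\end{equation}
As in \cite{ST}, we will identify $\mathsf E$ with a Jacobian.

We need some consequences of Borel's presentation of $H^*(X)$, which has dimension $2^r\binom nr$. In types $\mathsf B$ and $\mathsf C$ it is generated by the $c_i$, and we put $QH^+=QH$. In type $\mathsf D$, a reflection in $O(N)$ gives an eigenspace decomposition $QH=QH^+\oplus QH^-$. The invariant part of $H^*(X)$ is generated by the $c_i$. The anti-invariant part is generated over it by the Euler class $\xi$ of $S^\perp/S$. This class has degree $n-r$ and satisfies $c_r\xi=0$. When $n=r$, it equals $\pm1$ on the two components of $X$.

Define a homomorphism of $\C[q]$-algebras
\[\varphi:\C[q,a]\to QH^+,\qquad a_i\mapsto\hat a_i.\]
By induction on degree, $\varphi$ is surjective and $QH^-=QH^+*\xi$. The pairing on $QH^+$ is non-degenerate.

In type $\mathsf D$ we also have $\hat a_r*\xi=0$. For $n=r$ this holds because $c_r=0$. For $n>r$, the product is anti-invariant of degree $n\le\kappa$ and has no classical term. It is thus a scalar multiple of the invariant class $q$, so it vanishes.

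\begin{lem}\label{lem:genus0}
We have $\langle F\rangle=\int_X\varphi(F)$ for all $F$, and $\varphi(\rho_\alpha)=0$ for all $\alpha$.
\end{lem}
\begin{proof}
Suppose first that $\kappa>r$, that is, $\sigma$ is symplectic or $N\ge2r+2$. Over $\mathbb P^1$ every $\IQ_e^\circ$ is smooth of the expected dimension, so Lemma \ref{lem:bertram} applies in all degrees. Hence $\langle a_{i_1}\cdots a_{i_v}\rangle$ counts maps $\mathbb P^1\to X$ sending fixed points to general translates of cycles of classes $c_{i_j}$. As $X$ is homogeneous, the generating series of these counts is $\int_Xc_{i_1}*\dots*c_{i_v}$ \cite[Section 10]{FP}. This proves the first claim. The second follows from $\langle\rho_\alpha F\rangle=0$ and non-degeneracy.

In the two remaining cases, $n=r$ and $B=1$. The relations $\rho=0$ can be rewritten as
\begin{align*}
(A(z)-2q)(A(-z)-2q)&=(-1)^rz^{2r}+4q^2&&(N=2r+1),\\
(A(z)+2qz)(A(-z)-2qz)&=(-1)^rz^{2r}-4q^2z^2&&(N=2r).
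\end{align*}
In each case $\varphi$ sends the first factor to $c(z)=\sum c_iz^{r-i}$.

On $OG(r,2r+1)$, the class $c_i$ is twice a special Schubert class, and a line has weight $q^2$. In these terms, the presentation of Kresch and Tamvakis \cite[Theorem 1]{KT} reads
\[c(z)*c(-z)=(-1)^rz^{2r}+4q^2.\]
For $N=2r$, each component of $X$ is $OG(r-1,2r-1)$, with the same $c_i$ and with $c_r=0$. So $\varphi(\rho_\alpha)=0$ in both cases.

Both functionals now descend to $R$. They are $\C[q]$-linear and lower degree by $\dim X$. They agree modulo $q$, since $\IQ_0=X$ in genus zero. Hence they agree in degrees at most $\dim X$. For $N=2r+1$ this suffices, because $R/(q)=H^*(X)$. For $N=2r$, both vanish on $a_rR$, because $\mu a_r=\pm2^r\rho_1$ and $c_r=0$. Since $R/(q,a_r)$ is the cohomology of one component of $X$, we are again done.
\end{proof}

\subsection{Comparison of the invariants}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
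We claim that $\Tr_R(F)=\Tr_{QH}(\varphi(F))$. By homogeneity we may set $q=1$. Then $R$ and $QH$ both have dimension $2^r\binom nr$. In types $\mathsf B$ and $\mathsf C$, the surjection $\varphi:R\to QH$ is therefore an isomorphism.

In type $\mathsf D$, suppose $a_rF=0$ in $R$. Then $\langle FF'\rangle=\Res(2^ra_rFF')=0$ for all $F'$, so $\varphi(F)=0$ by Lemma \ref{lem:genus0}. We thus have surjections of $R$-modules
\[a_rR\to QH^+,\quad a_rF\mapsto\varphi(F),\qquad\qquad R/a_rR\to QH^-,\quad F\mapsto\varphi(F)*\xi.\]
The total dimensions agree, so both are isomorphisms. Adding traces proves the claim.

It follows that, for all $F$,
\[\int_X\varphi(F)*\varphi(J)=\langle FJ\rangle=\Tr_R(F)=\int_X\varphi(F)*\mathsf E.\]
Since $\mathsf E\in QH^+$, we get $\varphi(J)=\mathsf E$. Comparing \eqref{eq:quotside} with \eqref{eq:gwside} proves the formula.

It remains to see that the corrections cannot be omitted. In the two exceptional cases $c_1$ is divisible by $2$, so $\Phi_{1,1}=0$. But for $g=d=1$ the formula gives
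\[\int_{[\IQ_1]^{\vir}}a_\kappa=\pm2\,\Phi_{1,0}(1)=\pm2^{r+1}\neq0.\qedhere\]
\end{proof}

\end{document}
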